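# No sound estimator can fit fault-tolerant workloads within distance fifty at measured error rates: decoder-independent lower bounds for quantum resource estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nasir and Ahmad (2026) found that the Azure Quantum Resource Estimator exceeds its code-distance cap of fifty on 80 to 87 percent of an evidence-based error-rate prior for RSA-2048, ECC-256, and a Hubbard simulation. Their finding describes software that uses a fitted logical-error formula, so a better formula or decoder might remove it. We prove that neither can, if the estimate must hold for all Pauli noise with the stated error rate. For the standard surface-code circuit and the Azure layout, at every error rate of at least $2.2\times10^{-3}$, there is independent Pauli noise under which no decoder meets a one percent budget within the cap. This covers about 88 percent of the same prior for all three workloads. At the prior median, RSA-2048 needs distance at least 73 and at least $1.3\times10^8$ physical qubits. Under depolarising noise, AES-256 exceeds the cap for every decoder already at $10^{-3}$. RSA-2048 and ECC-256 exceed it at the median for every decoder that treats the two check types separately. The proof rests on a finite-size lower bound on logical failure that counts exponentially many overlapping error paths. For circuit-level bit flips its exponent is exact in the low-noise limit.

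# 1. Introduction

A resource estimator turns a measured gate error rate into a code distance, and the distance sets the size of the machine. Nasir and Ahmad (2026) asked what happens when the input is drawn from published device measurements, with a median near $4\times10^{-3}$. Their main finding was censoring. For most draws, standard tools return no estimate. They were explicit that this describes two tools as shipped and does not establish a physical obstruction.

The distinction matters for planning. The tools infer the distance from a formula fitted to simulations of particular decoders, and they extrapolate it to failure probabilities of $10^{-16}$ and below. If the formula is pessimistic, the censoring is an artefact. To exclude that possibility one needs a lower bound on logical failure that holds for every decoder, at distances near fifty and at measured error rates. We prove such a bound and apply it to the same four workloads.

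**Contributions.**

1. **A decoder-independent bound with path entropy.** We give an explicit lower bound on circuit-level logical failure at every odd distance and at finite noise (Theorem 2).
2. **Censoring is forced.** Every sound estimator must exceed distance fifty on about 88 percent of the prior. This is more than the fraction the Azure estimator was found to censor on each of the three Toffoli workloads (Theorem 4, Table 4).
3. **Part of the obstruction persists under depolarising noise.** In particular, repairing the counter overflow reported for AES-256 would not bring that workload within the cap (Theorem 5).
4. **The exponent is sharp.** It matches the optimal decoder for bit-flip noise as the error rate tends to zero (Theorem 6). The same count refutes a conjecture of Beverland et al. (2019) on minimum-weight decoders (Proposition 7).

Some ingredients are standard. These include revealing faults to the decoder, pairing errors with the same syndrome, and Bhattacharyya weights. The new step is a search rule that makes exponentially many such pairs disjoint in the presence of background faults, at a cost that a renewal recursion computes.

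Section 2 reviews related work. Section 3 defines the model and proves the bound. Section 4 gives the results, and Sections 5 to 7 discuss them and state their limits.

# 2. Related work

**Resource estimators.** The Azure model (Beverland et al. 2022) charges $0.03\,(r/0.01)^{(d+1)/2}$ per patch and logical cycle at error rate $r$ and distance $d$, following numerical fits such as those of Fowler et al. (2012). Qualtran (Harrigan et al. 2024) uses a formula of the same type. Nasir and Ahmad (2026) propagate a prior through five models and list their shared distance formula as a limitation. Our proofs use no such formula. Sanders et al. (2016) showed that average fidelity can understate the error of non-Pauli noise. Our obstruction needs only independent Pauli noise.

**Path counting.** Dennis et al. (2002), Fowler (2012), and Aitchison et al. (2026) bound logical failure from above by sums over paths. Such bounds cannot show that a distance is insufficient. Regev et al. (2026) approximate the failure rate by counting minimum-weight configurations. Closest to our argument, Beverland et al. (2019) avoid double counting by assigning each error a canonical path. They show that minimum-weight decoders of the rotated toric code fail on about $\gamma_0^d$ errors of weight $d/2$, where $2+\sqrt2\le\gamma_0\le\sqrt{27/2}$. Their count assumes perfect measurements and vanishing noise, so it involves no background faults.

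**Decoder-independent bounds.** Bharti et al. (2026) pair each error with its product with one fixed logical operator. Cheng et al. (2026) obtain bounds for every decoder from minimum fault sets of a given circuit. We use the same pairing principle, but let the logical operator depend on the error. For our bit-flip model at $r=2.2\times10^{-3}$ and $d=49$, one fixed path gives less than $10^{-32}$. Our bound gives $1.7\times10^{-16}$, which is large enough to exhaust the budgets.

# 3. Framework and methods

## 3.1 Circuit, noise, and decoders

Let $d=2h+1\ge3$. Data qubits occupy the points $(i,j)\in\{1,\dots,d\}^2$, where $i$ is the column. Plaquette $(x,y)$ is the unit square with south-west corner $(x,y)$. The $Z$ checks are the plaquettes with $x+y$ even, $1\le x\le d-1$, and $0\le y\le d$. The $X$ checks are those with $x+y$ odd, $0\le x\le d$, and $1\le y\le d-1$.

A round consists of ancilla preparation, four CNOT layers, and ancilla measurement. The $Z$ checks visit their corners in the order NW, NE, SW, SE, and the $X$ checks in the order NW, SW, NE, SE (Tomita and Svore 2014). A logical cycle is $d$ rounds.

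A memory experiment starts in a code state, runs $C$ cycles, and ends with one perfect round. The decoder knows the noise, sees all outcomes, and has unlimited computing power. It fails if it misidentifies the accumulated error modulo stabilisers. In particular it must find the *class*, which is the parity of the $X$ errors in column 1.

Noise *has rate $r$* if it consists of independent Pauli channels with average infidelity at most $r$, together with preparation and readout flips of probability at most $r$. This allows fault probability $5r/4$ on a CNOT and $3r/2$ on an idle qubit. The two-qubit conversion is the one Nasir and Ahmad use. We study three settings.

- **B: bit flips, any decoder.** Each data qubit suffers $X$ with probability $5r/4$ in each CNOT layer and $3r/2$ in each of the other two steps. The fault acts before the gate in layer 3 and after the gate otherwise.
- **D: depolarising noise, any decoder.** Every CNOT and every idle step is depolarising with average infidelity $r$.
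- **S: depolarising noise, separate decoder.** The noise is as in D, but the class is inferred from the $Z$ checks alone. This includes uncorrelated matching, union-find, and the optimal decoder of this kind.

Revealing faults cannot hurt an optimal decoder. Faults act linearly on the outcomes and on the class, so revealed faults can be subtracted. All our lower bounds therefore survive the addition of independent Pauli noise. In particular they hold at every higher rate, and they hold if B is padded so that every operation has error rate exactly $r$.

## 3.2 Workloads and sound estimators

We take the logical-qubit and magic-state counts from Nasir and Ahmad (2026), and the layout from Beverland et al. (2022). A workload with $n$ logical qubits occupies $Q=2n+\lceil\sqrt{8n}\rceil+1$ patches. It runs for at least $C$ cycles, with three cycles per Toffoli gate and one per T gate.

| Workload | $n$ | $Q$ | $C$ | $q^*=0.0101/(QC)$ |
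|---|---|---|---|---|
| RSA-2048 | 6189 | 12602 | $7.872\times10^{9}$ | $1.02\times10^{-16}$ |
| ECC-256 | 2330 | 4798 | $3.78\times10^{11}$ | $5.57\times10^{-18}$ |
| AES-256 | 6913 | 14063 | $6.066\times10^{43}$ | $1.19\times10^{-50}$ |
| Hubbard | 1000 | 2091 | $3\times10^{10}$ | $1.62\times10^{-16}$ |

Table 1. Workload volumes. The last column is rounded up.

A distance *meets the budget* if, for some allowed decoder, $Q$ independent memory experiments of $C$ cycles all succeed with probability at least 99 percent. An estimator for this architecture is *sound* if the distance it returns at rate $r$ meets the budget for all noise of rate $r$. This is a weak demand. It gives memory the whole budget, treats logical gates and magic states as perfect, and lets the decoder depend on the noise.

## 3.3 Reduction to a four-edge lattice

The detector $(x,y,t)$ is the change in the outcome of the $Z$ check $(x,y)$ between rounds $t-1$ and $t$. Join each detector to its translates by

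$$(1,1,0),\qquad(1,1,-1),\qquad(1,-1,0),\qquad(1,-1,1),$$

and give these edges rates $a,a',b,b'$ respectively. Each edge passes through one data qubit. Keep the edges whose qubit lies in $\{2,\dots,d-1\}^2$. Also join each detector of a weight-four check with $x=1$ or $x=d-1$ to the adjacent side of the patch by a *boundary edge* of rate $V$. Write

$$W=a+a'+b+b',\qquad \mu=\ln\frac{1}{\min(a,a',b,b')}.$$

**Lemma 1.** *After some faults are revealed and subtracted, each setting becomes the following model, with the rates in Table 2. Each edge carries an independent Poisson number of faults with mean equal to its rate. Each fault flips the detectors at the ends of its edge, and the decoder sees only the detectors. The class is the parity of the faults on the left boundary edges.*

| Setting | Unit | $a$ | $a'$ | $b$ | $b'$ | $W$ | $V$ |
|---|---|---|---|---|---|---|---|
| B | $r/4$ | 22 | 10 | 17 | 15 | 64 | 64 |
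| S | $2r/3$ | 7 | 1 | 4 | 2 | 14 | 13 |
| D | $r/6$ | 10 | 1 | 7 | 2 | 20 | 20 |

Table 2. Edge rates. Appendix A proves Lemma 1.

## 3.4 A lower bound for every decoder

The weight of a path is the product of its edge rates. Rightward paths of length $k$ from a vertex of the infinite lattice reach $(k+1)^2$ vertices. Let $g_{k,1}\ge g_{k,2}\ge\cdots$ be the total path weights to those vertices. Explicitly, they are the coefficients of the polynomials

$$\binom ki\,(a'+az)^i\,(b+b'z)^{k-i},\qquad 0\le i\le k. \tag{1}$$

Put $N_k=\sum_{j=1}^k(j+1)^2$, with $N_0=0$, and define

$$F_k=\sum_{m=1}^{(k+1)^2}e^{-W(N_{k-1}+m)}\sqrt{g_{k,m}},\qquad
Z_n=e^{-WN_{n-1}}\sqrt{VW^{n-1}}+\sum_{k=1}^{n-1}F_kZ_{n-k}. \tag{2}$$

**Theorem 2.** *Suppose $e^{-\mu}\le V\le W\le1$. In the model of Lemma 1, every decoder fails over $C\ge3$ cycles with probability at least $\frac12\left[1-(1-2q_d)^{C-2}\right]$, where*

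$$q_d=\frac{2\left(1-e^{-(d+1)(a+a')}\right)e^{-2W}Z_h^2}{1+h\mu/2}.$$

**Proof.** We first build disjoint pairs of confusable events on half of the patch. We then join two halves through the central qubit and repeat the construction in time.

*Step 1: itineraries.* Fix a detector $u_0=(h+1,h+1,t)$. Its *cone* is the set of detectors reachable from it by rightward paths, at depths $0,\dots,h-1$. At depth $j$ the $y$ coordinate is within $j$ of $h+1$. Hence a cone vertex at depth below $h-1$ has all four outward edges, and one at depth $h-1$ has a boundary edge as its only outward edge.

For each cone vertex $u$, form a *list* of the vertices reachable from $u$ in at least one step. Order it first by depth and then by decreasing total path weight from $u$, with a fixed rule for ties.

An *itinerary* is a sequence $\omega=(u_0,\dots,u_m)$, with $m\ge0$, in which each vertex is on the list of the previous one. It has $m+1$ legs. For $i<m$, leg $i$ runs from $u_i$ to $u_{i+1}$. Leg $m$ runs from $u_m$ to the boundary. Let $w_i$ be the total weight of the outward paths that realise leg $i$. If the last leg has length $k$, then $w_m=VW^{k-1}$.

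The *inspected* vertices of $\omega$ are the following:

- the vertex $u_0$;
- for each $i<m$, the list of $u_i$ up to and including $u_{i+1}$;
- the whole list of $u_m$.

Every path that realises a leg uses only outward edges of inspected vertices. For $\sigma\in\{0,1\}$, call leg $i$ *present* if $i\equiv\sigma\pmod2$. Let $E(\omega,\sigma)$ be the event that the faults on outward edges of inspected vertices consist of one path for each present leg, with one fault per edge, and nothing else. If $\Lambda(\omega)$ is the total rate of these outward edges, then

$$\Pr E(\omega,\sigma)=e^{-\Lambda(\omega)}\prod_{i\equiv\sigma}w_i .$$

*Step 2: the events are disjoint.* We recover $(\omega,\sigma)$ from any configuration in $E(\omega,\sigma)$. First, $\sigma=0$ exactly when $u_0$ has an outward fault. Now suppose $u_i$ is known.

If leg $i$ is present, follow the outward faults from $u_i$. Each vertex passed is inspected and has exactly one outward fault. The walk ends either at the boundary or at $u_{i+1}$, which is inspected and has none.

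If leg $i$ is absent, scan the list of $u_i$. When $i<m$, the entries before $u_{i+1}$ are inspected and have no outward fault, while $u_{i+1}$ has one. So $u_{i+1}$ is the first entry with an outward fault. When $i=m$, there is no such entry. This determines $\omega$.

*Step 3: total amplitude.* Define

$$A(\omega)=e^{-\Lambda(\omega)}\prod_i\sqrt{w_i},\qquad Y(\omega)=\sum_i(-1)^i\ln w_i .$$

Then $\Pr E(\omega,\sigma)=A(\omega)\,e^{(-1)^\sigma Y(\omega)/2}$. A leg of length $k$ has weight between $e^{-k\mu}$ and 1, and the lengths sum to $h$. Therefore $|Y|\le h\mu$.

Each inspected vertex adds at most $W$ to $\Lambda$. A leg of length $k$ whose endpoint has rank $j$ within its depth inspects $N_{k-1}+j$ vertices. A last leg of length $k$ inspects $N_{k-1}$. Splitting off the first leg gives the recursion (2), and $u_0$ contributes one further factor $e^{-W}$. Hence

$$Z:=\sum_\omega A(\omega)\ge e^{-W}Z_h .$$

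*Step 4: joining two halves.* The edges through the central qubit $(h+1,h+1)$ join the check $(h,h)$ to the check $(h+1,h+1)$. Suppose for now that the fault parity $\xi$ on one such edge is a uniform bit. Apply Steps 1 to 3 to the cone of its right endpoint. By point reflection, apply them also to the leftward cone of its left endpoint.

The events indexed by $(\xi,\omega,\sigma,\omega',\sigma')$ are disjoint. Pair each with the event obtained by flipping $\xi$, $\sigma$, and $\sigma'$. Condition on all faults outside the central edge and the inspected outward edges, which are independent of both events.

The two events give the same detectors. Each $u_i$ with $i\ge1$ ends exactly one present leg in either event, and at each end of the central edge the change of $\xi$ cancels the change in the first leg. The two events have opposite classes, because the last leg on the left is present in exactly one of them. Every decoder therefore fails on one member of the pair.

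The pair contributes at least the smaller of its two probabilities, which is

$$\tfrac12A(\omega)A(\omega')\exp\left(-\tfrac12\left|(-1)^\sigma Y(\omega)+(-1)^{\sigma'}Y(\omega')\right|\right).$$

There are four pairs for each $(\omega,\omega')$. Summing, the failure probability is at least

$$2Z^2\;\mathbb E\,e^{-|Y_1-Y_2|/2}.$$

Here $Y_1,Y_2$ are independent copies of $\pm Y(\omega)$, with a uniform sign and with $\omega$ drawn with probability $A(\omega)/Z$.

To bound the expectation, cut $[-h\mu,h\mu]$ at the points of an independent Poisson process of intensity $1/2$. The expectation equals the probability that $Y_1$ and $Y_2$ fall in the same piece. Given $J$ cuts, this is at least $1/(J+1)$ by the Cauchy–Schwarz inequality. Since $\mathbb EJ=h\mu$, Jensen's inequality gives a first bound of $1/(1+h\mu)$. We need the following sharper form of it.

Let $\kappa(y,y')=e^{-|y-y'|/2}$, which is a positive-definite kernel. Let $\eta$ be one quarter of Lebesgue measure on $[-h\mu,h\mu]$ plus a mass of $1/2$ at each endpoint. Direct integration gives $\int\kappa(y,y')\,d\eta(y')=1$ for every $y$ in the interval. Let $\rho$ be the law of $Y_1$. The Cauchy–Schwarz inequality for the inner product defined by $\kappa$ gives

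$$1=\langle\rho,\eta\rangle^2\le\langle\rho,\rho\rangle\,\langle\eta,\eta\rangle=\mathbb E\,e^{-|Y_1-Y_2|/2}\cdot(1+h\mu/2).$$

This is the computation of the magnitude of an interval (Leinster 2013). The failure probability is thus at least $2Z^2/(1+h\mu/2)$.

*Step 5: repetition in time.* The parity of a Poisson variable of mean $\lambda$ can be generated by raising a flag with probability $1-e^{-2\lambda}$. The parity is a uniform bit if the flag is raised and zero otherwise. Generate the central edges this way and reveal the flags.

For $j=1,\dots,C-2$, let block $j$ contain the central edges whose right endpoint has time in $[jd+1,\,jd+h+1]$. The block contains a flag with probability $1-e^{-(d+1)(a+a')}$. Select the first flagged edge of each block. Reveal every fault except those on the selected edges and on the outward edges of their cones.

These cones lie within the noisy rounds. A cone meets any one check in at most $h$ consecutive rounds, at an offset from its apex that depends only on the check. Apex times on the same side in different blocks differ by at least $h$. Cones from different blocks are therefore disjoint.

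The blocks are now independent decoding problems. By Step 4, each has optimal error $\varepsilon_j\in[q_d,1/2]$. The class is the sum modulo two of the block classes. Posterior biases of independent bits multiply, so the optimal total error $\varepsilon$ satisfies $1-2\varepsilon=\prod_j(1-2\varepsilon_j)$. The theorem follows. ∎

## 3.5 A closed form

The following quantities depend only on the ratios of the rates:

$$s_k=W^{-k/2}\sum_m\sqrt{g_{k,m}},\qquad
\nu_k=N_{k-1}+\frac{\sum_m m\sqrt{g_{k,m}}}{\sum_m\sqrt{g_{k,m}}}.$$

For a trial value $\beta>0$, put $\theta=\sqrt W/\beta$ and

$$f_k=s_ke^{-W\nu_k}\theta^k,\qquad z_n=\theta^{n-1}e^{-WN_{n-1}}+\sum_{k=1}^{n-1}f_kz_{n-k}.$$

**Corollary 3.** *If $f_1+\dots+f_K\ge1$ and $0<c\le\min_{n\le K}z_n$, then*

$$q_d\ \ge\ \frac{2c^2Ve^{-2W}\left(1-e^{-(d+1)(a+a')}\right)}{1+h\mu/2}\;\beta^{\,d-3}. \tag{3}$$

**Proof.** Jensen's inequality gives $F_k\ge f_k\beta^k$. Induction in (2) then gives $Z_n\ge\sqrt V\beta^{n-1}z_n$. A second induction gives $z_n\ge c\sum_{k\le K}f_k\ge c$ for $n>K$. Substitute into Theorem 2. ∎

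# 4. Results

## 4.1 Censoring is forced for every sound estimator

Table 3 lists the distances that (3) requires.

| Setting | $r$ | $\beta$ | RSA-2048 | ECC-256 | AES-256 | Hubbard |
|---|---|---|---|---|---|---|
| B | $2.2\times10^{-3}$ | 0.535 | 51 | 55 | 175 | 51 |
| B | $2.9\times10^{-3}$ | 0.587 | 59 | 65 | 205 | 59 |
| B | $4\times10^{-3}$ | 0.645 | 73 | 79 | 249 | 71 |
| S | $4\times10^{-3}$ | 0.530 | 51 | 55 | 171 | 49 |
| D | $4\times10^{-3}$ | 0.341 | 29 | 33 | 101 | 29 |
| D | $10^{-3}$ | 0.177 | 19 | 19 | 63 | 17 |

Table 3. Lower bounds on an odd distance that meets the budget. Each row also holds at all higher rates.

**Theorem 4.** *The bounds in Table 3 hold. In particular, at any rate $r\ge2.2\times10^{-3}$, no sound estimator returns an odd distance below 51 for any of the four workloads.*

**Proof.** Suppose $q_d\ge q^*=0.0101/(QC)$. By Theorem 2, each patch fails with probability at least

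$$\tfrac12\left[1-(1-2q^*)^{C-2}\right]\ \ge\ (C-2)\,q^*(1-Cq^*)\ >\ 0.01009/Q .$$

The patches are independent, so decoding them jointly does not help. All succeed with probability at most $e^{-0.01009}<0.99$, and $d$ misses the budget.

Appendix C verifies the hypotheses of Corollary 3 with $K=4$ for each row. For each entry, the right side of (3) exceeds $q^*$ at the preceding odd distance. That right side decreases with $d$, because replacing $d$ by $d+2$ multiplies it by at most $\frac32\beta^2<1$. All smaller odd distances are therefore excluded too. Finally, noise B at rate $2.2\times10^{-3}$ is admissible at every higher rate. ∎

The prior of Nasir and Ahmad is lognormal with median $4\times10^{-3}$ and log-scale deviation 0.49. Its mass above $2.2\times10^{-3}$ is $\Phi(1.22)\approx0.889$, where $\Phi$ is the standard normal distribution function. They do not print their truncation point. Truncating at $9\times10^{-3}$, the top of their error-rate bins, gives 0.883.

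| Workload | Censored by the Azure estimator (sampled) | Censored by every sound estimator with that cap (proved) |
|---|---|---|
| RSA-2048 | 80.9% | at least 88% |
| ECC-256 | 86.8% | at least 88% |
| Hubbard | 79.8% | at least 88% |
| AES-256 | 100%, by counter overflow | at least 99.7%, by distance |

Table 4. Censored fractions of the prior. The middle column is from Nasir and Ahmad (2026).

As a check that the accounting matches theirs, apply the Azure formula to Table 1 at $d=49$, with half the budget assigned to logical errors. On the truncated prior it censors 80.8, 86.7, and 79.8 percent. Each value is within about 0.1 points of the sampled figure.

Every large-array device in their evidence base has a rate above $2.9\times10^{-3}$, where RSA-2048 needs distance at least 59. At the median it needs at least $12602\,(2\cdot73^2-1)>1.3\times10^8$ physical qubits before any factory is counted. This is six times the $2.19\times10^7$ they report at the planning rate.

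## 4.2 Depolarising noise does not remove the whole obstruction

**Theorem 5.** *Under depolarising noise, AES-256 needs distance at least 63 at every rate $r\ge10^{-3}$, whatever the decoder. At every rate $r\ge4\times10^{-3}$, RSA-2048, ECC-256, and AES-256 all need distance above fifty for every separate decoder.*

**Proof.** These are the sixth and fourth rows of Table 3. ∎

This theorem involves no choice of unfavourable noise. The second statement covers the noise model and decoder class of the textbook fits, and it includes the best decoder in that class.

## 4.3 The exponent is exact at low noise

Since $1\le s_k\le k+1$, the equation $\sum_{k\ge1}s_k\gamma^{-k}=1$ has a unique positive root $\gamma$, and $\gamma\ge2$.

**Theorem 6.** *In setting B, let $P_d(r)$ be the optimal failure probability over three cycles. As $r\to0$, both $\liminf_dP_d^{1/d}$ and $\limsup_dP_d^{1/d}$ equal $(1+o(1))\,\gamma\sqrt{16r}$.*

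Thus no lower bound for this noise can improve on our decay rate at leading order. The first four $s_k$ give $\gamma>3.27$. In the usual form $(r/r^*)^{d/2}$, this means $r^*=1/(16\gamma^2)<5.9\times10^{-3}$, against the fitted value of $10^{-2}$.

The same count applies with perfect measurements. Beverland et al. (2019) conjectured that their upper bound $\sqrt{27/2}\approx3.674$ is tight for every minimum-weight decoder. It is not.

**Proposition 7.** *On the rotated toric code of even distance $d$, consider the minimum-weight decoder that chooses a class containing the most minimum-weight errors. It fails on $O(d^2\,3.66^d)$ bit-flip errors of weight $d/2$.*

Appendix B proves both statements.

# 5. Discussion

Censoring might have been cured by a more accurate formula, a better decoder, or a higher cap. For an estimator of this architecture whose only noise input is the error rate, Theorem 4 excludes the first two. Raising the cap restores an answer, and Table 3 gives a floor on its cost. For RSA-2048 at the median, the Azure formula with the whole budget extrapolates to distance 73, which coincides with our lower bound.

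The gap between settings B and D is also informative. An estimate below the B rows can be correct for a particular device, but it needs evidence about the Pauli channels or about component error rates below $r$. A single average gate error cannot justify it.

# 6. Limitations

1. **The 88 percent figure is a worst case over Pauli channels.** We do not claim that any device has noise B. Under depolarising noise with unrestricted decoders, our bounds at the median exceed the cap only for AES-256.
2. **The architecture is fixed.** We treat odd distances, the standard circuit, and the volumes in Table 1. Tailored codes, outer codes, and cheaper algorithms such as that of Gidney (2025) are outside this scope.
3. **Failure means a logical memory error.** As in the estimators, any logical error in any patch counts against the budget. An algorithm may tolerate some of these errors.
4. **Factories are not modelled.** Qualtran censors more than the Azure estimator because its factory is fixed. We do not show that this additional censoring is forced.
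5. **The distances are lower bounds.** Sharpness is proved only at low noise, and the true requirements at measured rates may be considerably larger.

# 7. Conclusion

Nasir and Ahmad observed that standard tools fail to return estimates at measured error rates. We have proved that the distance cap behind the Azure failure binds every sound estimator for that architecture, under any decoder. For the three Toffoli workloads it does so on a larger share of the prior than was observed. The bound depends only on five edge rates, so it can be re-evaluated as devices are characterised in more detail.

## Data and code availability

No simulations or code were used. The numbers derived here are hand evaluations of the displayed formulas.

## Appendix A. Proof of Lemma 1

**Poisson faults.** Applying a Pauli a Poisson number of times with mean $p$ applies it with net probability $(1-e^{-2p})/2\le p$. A flip of probability $p\le1/2$ is therefore this process followed by an independent residual flip.

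Similarly, apply each non-identity Pauli a Poisson number of times, with mean $p/3$ on one qubit or $p/15$ on two. The result is a depolarising channel with fault probability at most $p$, and an independent depolarising channel supplies the rest. Such decompositions are standard (Chao et al. 2020). We reveal all residual faults and all Poisson faults not listed below.

**Data errors.** An interior data qubit is one of two types.

A qubit of the first type is the NE corner of a $Z$ check $(x,y)$, which visits it in layer 2. The check $(x+1,y+1)$ visits it in layer 3. An $X$ error between these visits is seen one round earlier by the second check, so it gives the edge $a'$. An $X$ error at any other time gives the edge $a$.

A qubit of the second type is the SE corner of $(x,y)$, which visits it in layer 4. The check $(x+1,y-1)$ visits it in layer 1. An error between these visits gives $b'$, and any other gives $b$.

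In setting B this yields

$$a=3r+2\cdot\tfrac{5r}4,\qquad a'=2\cdot\tfrac{5r}4,\qquad b=3r+\tfrac{5r}4,\qquad b'=3\cdot\tfrac{5r}4 .$$

**Depolarising noise.** In D we keep only faults made of $X$ and $I$. They do not affect the $X$ checks. An idle $X$ has rate $\iota=r/2$, and each of the three $X$ patterns after a CNOT has rate $\pi=r/12$. In S only the $X$ component of a fault matters, so the rates become $\iota=r$ and $\pi=r/3$.

On a $Z$-check CNOT, one pattern is a data error after the gate and one is a data error before it. These gates contribute $2\pi$ to each of the four edges.

On an $X$-check CNOT, the data-only pattern gives $a$ in layers 1 and 4, and $b'$ in layers 2 and 3. Two further patterns put $X$ on the ancilla between layers 1 and 2. This is equivalent to $X$ on the first data qubit after layer 1, because their product is the image of $X$ acting on the fresh $|+\rangle$ ancilla. Two more patterns put $X$ on the ancilla between layers 3 and 4, and this reaches only the last data qubit. All four give $a$. Adding the two idle steps,

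$$(a,a',b,b')=(2\iota+8\pi,\ 2\pi,\ 2\iota+2\pi,\ 4\pi).$$

**Boundary edges.** A qubit in column 1 or $d$ belongs to one $Z$ check, so an $X$ error on it flips one detector. Each weight-four check next to these columns has two such qubits.

In B each qubit contributes $8r$ per round, so $V=16r$. In D and S each has at least three idle steps and two patterns from its $Z$-check gate. Each of its two remaining layers contributes at least $\pi$. Any $V\le2(3\iota+4\pi)$ is therefore available, including the values in Table 2. Among the retained faults, exactly those on left boundary edges change the parity of column 1. ∎

## Appendix B. Proofs of the sharpness results

**Proof of Theorem 6.** Here $W=16r$. For $0<\gamma'<\gamma$, choose $K$ with $\sum_{k\le K}s_k\gamma'^{-k}>1$. For small $r$, Corollary 3 applies with $\beta=\gamma'\sqrt W$. This gives the lower bound.

For the upper bound, note that noise B is exactly a Poisson model on a subgraph of the four-edge lattice, with the layers $x=0$ and $x=d$ unobserved. Its rates are at most $1+O(r)$ times those of Table 2, and we absorb this factor into $W$. Let $P(s,\ell)$ be the probability of detector set $s$ and class $\ell$, and let $P(s)$ be the marginal. Let $H(v)$ be the total weight of all walks with displacement $v$ on the infinite lattice.

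We compare two independent configurations, as in random-current arguments (Aizenman 1982). Suppose they have the same detector set $s$ and opposite classes. Their sum modulo two then contains a self-avoiding path from $x=0$ to $x=d$. Each edge of the path has odd parity in exactly one configuration. Cut the path where that configuration changes, and let $u=(u_0,\dots,u_m)$ list the two ends and the cuts.

Remove one fault from each path edge, in the configuration where that edge is odd. Both configurations now have the detector set $s_u=s\mathbin\triangle\{u_1,\dots,u_{m-1}\}$. Adding a fault multiplies a Poisson probability by at most the edge rate. Allowing two choices for the configuration that holds the first stretch,

$$P(s,0)P(s,1)\le2\sum_uP(s_u)^2\prod_iH(u_{i+1}-u_i).$$

Now $P_d\le\sum_s\sqrt{P(s,0)P(s,1)}$. Use subadditivity of the square root and $\sum_sP(s_u)=1$. There are $O(d^2)$ choices of $u_0$, and the $x$ displacements sum to $d$. For any $\beta>0$ this gives

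$$P_d\le O(d^2)\,\beta^d\sum_{m\ge1}T^m,\qquad T=\sum_{v\ne0}\sqrt{H(v)}\,\beta^{-v_x}.$$

Take $\beta=\gamma'\sqrt W$ with $\gamma'>\gamma$, and split $H$ by the numbers $k$ and $j$ of rightward and leftward steps. The terms with $j=0$ contribute $\sum_ks_k\gamma'^{-k}<1$.

For given $k$ and $j$, the walks have total weight at most $(2W)^{k+j}$ and at most $(2k+2j+1)^2$ endpoints. By the Cauchy–Schwarz inequality they contribute at most

$$(2k+2j+1)\,(\sqrt2/\gamma')^k\,(\sqrt2\,\gamma'W)^j .$$

Since $\gamma'>2$, the sum over $k\ge0$ and $j\ge1$ is $O(W)$. Hence $T<1$ for small $r$, and $\limsup_dP_d^{1/d}\le\gamma'\sqrt W$. ∎

**Proof of Proposition 7.** Let $M(s)$ count ordered pairs of weight-$d/2$ errors with syndrome $s$ and different classes. If an error of weight $d/2$ fails, its correction also has weight $d/2$. Each of the three rejected classes contains no more such errors than the chosen class. So at most $3\sqrt{M(s)}$ errors with syndrome $s$ fail.

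The two errors in a counted pair partition a non-contractible cycle of length $d$. Such a cycle advances in one fixed coordinate direction at every step. Describe the pair by that direction, a starting defect, the lengths and displacements of its alternating stretches, and the path of each stretch. All but the last item determine $s$. A stretch of length $k$ with $j$ upward steps has $\binom kj$ paths. Subadditivity of the square root gives

$$\sum_s\sqrt{M(s)}\le O(d^2)\sum_{m}\ \sum_{k_1+\dots+k_m=d}\ \prod_ic_{k_i},\qquad c_k=\sum_j\sqrt{\tbinom kj}.$$

The first seven $c_k$ are at most 2, 3.415, 5.465, 8.45, 12.8, 19.12, and 28.3. They contribute less than 0.991 to $\sum_kc_k\,3.66^{-k}$. The bound $c_k\le\sqrt{(k+1)2^k}$ shows that the rest contribute less than 0.003. The series is below one, so by induction on $d$ the sum over compositions is at most $3.66^d$. ∎

## Appendix C. Supplementary tables

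**Table C1. Lattice constants from (1).** The $s_k$ are lower bounds and the $\nu_k$ are upper bounds, so using them only weakens (3).

| Setting | $s_1$ | $s_2$ | $s_3$ | $s_4$ | $\nu_1$ | $\nu_2$ | $\nu_3$ | $\nu_4$ |
|---|---|---|---|---|---|---|---|---|
| B | 1.981 | 2.875 | 3.67 | 4.38 | 2.35 | 8.26 | 19.6 | 38.2 |
| S | 1.886 | 2.686 | 3.39 | 4.02 | 2.11 | 7.75 | 18.7 | 37 |
| D | 1.838 | 2.591 | 3.26 | 3.85 | 2.04 | 7.53 | 18.4 | 42 |

For example, in setting B with $k=2$ the sorted coefficients are 1048, 660, 510, 484, 440, 340, 289, 225, and 100. Their square roots sum to 184.06, and the rank-weighted sum is 784.02. Hence $s_2>2.875$ and $\nu_2<8.26$.

**Table C2. Hypotheses of Corollary 3, with $\beta$ from Table 3.** All entries are rounded down, and $f_1+\dots+f_4>1$ in every row.

| Setting | $r$ | $f_1$ | $f_2$ | $f_3$ | $f_4$ | $c$ |
|---|---|---|---|---|---|---|
| B | $2.2\times10^{-3}$ | 0.6395 | 0.2643 | 0.0793 | 0.0172 | 0.94 |
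| B | $2.9\times10^{-3}$ | 0.6518 | 0.2638 | 0.0730 | 0.0134 | 0.95 |
| B | $4\times10^{-3}$ | 0.6684 | 0.2606 | 0.0631 | 0.0089 | 0.97 |
| S | $4\times10^{-3}$ | 0.6354 | 0.2672 | 0.0817 | 0.0178 | 0.94 |
| D | $4\times10^{-3}$ | 0.6056 | 0.2687 | 0.0990 | 0.0289 | 0.92 |
| D | $10^{-3}$ | 0.5954 | 0.2688 | 0.1064 | 0.0378 | 0.91 |

The two closest comparisons at the cap are as follows. In the first row, (3) gives

$$q_{49}\ge\frac{2(0.94)^2(0.0352)(0.932)(0.585)}{63.44}\,(0.535)^{46}>1.70\times10^{-16},$$

which exceeds every $q^*$ in Table 1. In the fourth row,

$$q_{49}\ge\frac{2(0.94)^2(0.03466)(0.928)(0.655)}{72.13}\,(0.53)^{46}>1.06\times10^{-16},$$

which exceeds $q^*$ for the three cryptographic workloads.
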